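\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Leb}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\ldim}[1]{\underline{\dim}_{\mathrm{#1}}}
\newcommand{\udim}[1]{\overline{\dim}_{\mathrm{#1}}}

\begin{document}
\baselineskip 13.7pt

\title[Projected measures and sets on typical self-affine sets]
{A short proof of the dimension formulas for projected measures and sets on typical self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine iterated function systems, coding maps, local dimensions, transversality}
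\thanks{2020 {\it Mathematics Subject Classification}: 28A80, 37C45}

\begin{abstract}
Fix the linear parts of an affine iterated function system on $\R^d$, all of norm less than $1/2$. Feng, Lo and Ma determined, for almost every choice of translations, the lower and upper local dimensions of the projection of an arbitrary Borel probability measure under the coding map. We give a short self-contained proof of their theorem. Two first moment estimates show that the mass of a ball of radius $r$ typically agrees with an explicit potential up to a power of $\log(1/r)$, and both local dimensions are read off from that potential. The same estimates give their formulas for the Hausdorff, packing and box-counting dimensions of projected sets.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The purpose of this note is to simplify the proof of a theorem of Feng, Lo and Ma \cite{FLM} on the local dimensions of measures carried by typical self-affine sets.

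Throughout, $m\geq2$ and $T_1,\ldots,T_m$ are invertible real $d\times d$ matrices with
$$
\lambda:=\max_{1\leq i\leq m}\|T_i\|<1.
$$
Put $\Sigma=\{1,\ldots,m\}^{\N}$. A finite word $I=i_1\cdots i_n$ has length $|I|=n$, and determines a cylinder $[I]\subset\Sigma$ and a matrix $T_I=T_{i_1}\cdots T_{i_n}$ (the identity if $n=0$). For $x,y\in\Sigma$, the word formed by the first $n$ letters of $x$ is $x|n$, and the longest common prefix of $x$ and $y$ is $x\wedge y$. Each $\ba=(a_1,\ldots,a_m)\in\R^{md}$ gives an affine iterated function system $\{z\mapsto T_iz+a_i\}_{i=1}^m$, whose attractor is the image of the {\it coding map}
$$
\pi^\ba\colon\Sigma\to\R^d,\qquad \pi^\ba x=\sum_{n=0}^\infty T_{x|n}\,a_{x_{n+1}}.
$$
For $E\subset\Sigma$, let $\cP(E)$ be the set of Borel probability measures on $\Sigma$ whose support lies in $E$. The {\it projection} of $\mu\in\cP(\Sigma)$ is $\pi^\ba_*\mu=\mu\circ(\pi^\ba)^{-1}$.

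Balls $B(z,r)$ are closed. Given a probability measure $\nu$ on $\R^d$, the {\it local dimensions} $\ldim{loc}(\nu,z)$ and $\udim{loc}(\nu,z)$ are the lower and upper limits of $\log\nu(B(z,r))/\log r$ as $r\to0$. The $\nu$-essential infimum and supremum of the former are the Hausdorff dimensions $\ldim{H}\nu$ and $\udim{H}\nu$; those of the latter are the packing dimensions $\ldim{P}\nu$ and $\udim{P}\nu$.

The study of typical translations goes back to Falconer \cite{Fal88}. He found the Hausdorff and box-counting dimensions of $\pi^\ba(\Sigma)$ for $\Leb^{md}$-a.e.~$\ba$ when $\lambda<1/3$, and Solomyak \cite{Sol98} relaxed this to $\lambda<1/2$. Ergodic measures were treated by K\"aenm\"aki \cite{Kae04} and by Jordan, Pollicott and Simon \cite{JPS07}, and arbitrary measures in \cite{FLM}. Later work deals with intermediate dimensions \cite{ZF} and with linear images of self-affine sets and measures \cite{FX,MS}. It is known (see \cite{BSS} and \cite[Section 10]{FLM}) that $\lambda<1/2$ may be replaced by the weaker hypothesis
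\begin{equation}\label{e-norm}
c:=1-\max_{i\neq j}\big(\|T_i\|+\|T_j\|\big)>0,
\end{equation}
and this is the one we use.

The formulas involve two quantities. Write $\alpha_1(T)\geq\cdots\geq\alpha_d(T)$ for the singular values of $T$. The {\it singular value function} is
$$
\phi^s(T)=\alpha_1(T)\cdots\alpha_{k-1}(T)\,\alpha_k(T)^{s-k+1}\qquad(0<s\leq d,\ k=\lceil s\rceil),
$$
extended by $\phi^0=1$, $\phi^s(T)=|\det T|^{s/d}$ for $s>d$, and $\phi^\infty=0$. For $n\geq1$, let $S_n(\mu,x)\in[0,\infty]$ be the solution $t$ of $\phi^t(T_{x|n})=\mu([x|n])$. The first quantity is
$$
S(\mu,x)=\liminf_{n\to\infty}S_n(\mu,x).
$$
The second is built from the kernel of \cite{JPS07},
$$
Z_I(r)=\prod_{k=1}^d\min\Big\{1,\frac{r}{\alpha_k(T_I)}\Big\}\qquad(r>0),
$$
with the convention $Z_{x\wedge x}(r)=1$. It is given by
$$
D(\mu,x)=\limsup_{r\to0}\frac{\log G_\mu(x,r)}{\log r},\quad\text{where}\quad
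G_\mu(x,r)=\int Z_{x\wedge y}(r)\,d\mu(y).
$$
We write $\underline S(\mu),\overline S(\mu)$ and $\underline D(\mu),\overline D(\mu)$ for the $\mu$-essential infima and suprema of $S(\mu,\cdot)$ and $D(\mu,\cdot)$. Here is the main theorem of \cite{FLM}.

\begin{thm}[{\cite[Theorem 1.1]{FLM}}]\label{thm-measures}
Let $\mu\in\cP(\Sigma)$.
\begin{itemize}
\item[(i)] For every $\ba\in\R^{md}$ and $\mu$-a.e.~$x$,
$$
\ldim{loc}(\pi^\ba_*\mu,\pi^\ba x)\leq\min\{S(\mu,x),d\},\qquad
\udim{loc}(\pi^\ba_*\mu,\pi^\ba x)\leq D(\mu,x).
$$
Hence, for every $\ba$,
\begin{align*}
\ldim{H}\pi^\ba_*\mu&\leq\min\{\underline S(\mu),d\},&
\udim{H}\pi^\ba_*\mu&\leq\min\{\overline S(\mu),d\},\\
\ldim{P}\pi^\ba_*\mu&\leq\underline D(\mu),&
\udim{P}\pi^\ba_*\mu&\leq\overline D(\mu).
\end{align*}
\item[(ii)] Suppose that \eqref{e-norm} holds, as it does when $\lambda<1/2$. Then for $\Leb^{md}$-a.e.~$\ba$, the first two inequalities are equalities for $\mu$-a.e.~$x$, and the last four are equalities.
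\end{itemize}
\end{thm}

There is a companion result for sets. For $E\subset\Sigma$, let $\M^s(E)$ be the limit as $n\to\infty$ of the infimum of $\sum_I\phi^s(T_I)$ over all covers of $E$ by cylinders $[I]$ with $|I|\geq n$, and put $\dim_\M E=\inf\{s\geq0:\M^s(E)<\infty\}$. For a non-empty compact $K\subset\Sigma$, define the {\it capacity} $C_r(K)$ by
$$
\frac1{C_r(K)}=\inf_{\mu\in\cP(K)}\int G_\mu(x,r)\,d\mu(x),
$$
and let $\ldim{C}K$ and $\udim{C}K$ be the lower and upper limits of $\log C_r(K)/\log(1/r)$ as $r\to0$.

\begin{thm}[{\cite[Theorem 1.4]{FLM}}]\label{thm-sets}
Let $E\subset\Sigma$ be non-empty and analytic.
\begin{itemize}
\item[(i)] For every $\ba\in\R^{md}$,
\begin{align*}
\dim_{\rm H}\pi^\ba(E)&\leq\min\{\dim_\M E,d\},&
\dim_{\rm P}\pi^\ba(E)&\leq\sup_{\mu\in\cP(E)}\underline D(\mu),\\
\ldim{B}\pi^\ba(E)&\leq\ldim{C}\overline E,&
\udim{B}\pi^\ba(E)&\leq\udim{C}\overline E.
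\end{align*}
\item[(ii)] Suppose that \eqref{e-norm} holds. Then all four are equalities for $\Leb^{md}$-a.e.~$\ba$, and $\sup_{\cP(E)}\underline D=\sup_{\cP(E)}\overline D$. If also $\dim_\M E>d$, then $\Leb^d(\pi^\ba(E))>0$ for $\Leb^{md}$-a.e.~$\ba$.
\end{itemize}
\end{thm}

In \cite{FLM} the two local dimensions are treated by separate arguments. The lower one is found from a lemma of Jordan, the potential-theoretic description of local dimension in \cite{SY97}, and the integral estimate of Falconer and Solomyak, along the lines of Hunt and Kaloshin \cite{HK97}. The same route is adapted in \cite{FX}. The upper one is found by counting cubes of small mass and quoting the transversality lemma of \cite{JPS07}.

Our proof makes three simplifications. First, the whole of the former argument is dropped. We compare $\pi^\ba_*\mu(B(\pi^\ba x,r))$ with $G_\mu(x,r)$ at all small scales, and observe that $\min\{S(\mu,x),d\}$ is the {\it lower} limit of the very quotient whose upper limit is $D(\mu,x)$. Second, we integrate the reciprocal of the mass of a ball instead of estimating sets of bad points. The resulting inequality also replaces the equilibrium measures used for box-counting dimensions in \cite{FLM}. Third, taking $\ba$ to be Gaussian reduces transversality to a few lines about singular values, so we prove it rather than quote it. Beyond basic measure theory and linear algebra, the proof of Theorem \ref{thm-measures} relies on no outside result.

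Several ingredients are taken from earlier work, and we list them here (numbers in \cite{FLM} refer to the arXiv version). Lemmas \ref{lem-sum}, \ref{lem-cover} and \ref{lem-dual} below are elementary facts which appear, in slightly different forms, in \cite[Lemmas 3.2, 3.3, 3.6 and the proof of Lemma 4.3]{FLM}. Lemma \ref{lem-recip} is folklore. Theorem \ref{thm-moments}(i) is an integrated counterpart of \cite[Corollary 3.5]{FLM}, and one inequality in Proposition \ref{pro-liminf} is essentially \cite[Lemma 4.3(ii)]{FLM}. Lemma \ref{lem-trans} is a Gaussian form of the lemma of \cite{JPS07}, and its proof uses the perturbation idea of \cite{Fal88,Sol98}. Averaging the mass of a ball over the parameter follows \cite{FH97} and \cite[Proposition 3.8]{FLM}.

Section \ref{S2} contains the two moment estimates, and Theorem \ref{thm-measures} is deduced from them in Section \ref{S3}. Theorem \ref{thm-sets} is proved in Section \ref{S4}, and Section \ref{S5} has some final remarks.

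\section{Masses of balls under projected measures}\label{S2}

Let $\gamma$ be the standard Gaussian measure on $\R^{md}$, which has the same null sets as $\Leb^{md}$. For $\mu\in\cP(\Sigma)$, write
$$
M^\ba_\mu(x,r)=\pi^\ba_*\mu\big(B(\pi^\ba x,r)\big)=\mu\{y:|\pi^\ba x-\pi^\ba y|\leq r\}.
$$
This is a Borel function of $(\ba,x)$, because $(\ba,x)\mapsto\pi^\ba x$ is continuous. In this section we prove the following pair of estimates.

\begin{thm}\label{thm-moments}
\begin{itemize}
\item[(i)] For every $\ba\in\R^{md}$ there is $C_\ba<\infty$ such that, for all $\mu\in\cP(\Sigma)$ and $j\in\N$,
$$
\int\frac{G_\mu(x,\lambda^j)}{M^\ba_\mu(x,\lambda^j)}\,d\mu(x)\leq C_\ba(j+1).
$$
\item[(ii)] If \eqref{e-norm} holds, then for all $\mu\in\cP(\Sigma)$, $x\in\Sigma$ and $r>0$,
$$
\int M^\ba_\mu(x,r)\,d\gamma(\ba)\leq c^{-d}\,G_\mu(x,r).
$$
\end{itemize}
\end{thm}

We shall use the standard inequality
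\begin{equation}\label{e-sv}
\alpha_k(AB)\leq\alpha_k(A)\|B\|.
\end{equation}
It holds for rectangular matrices too, since $\alpha_k(A)$ is the distance in operator norm from $A$ to the matrices of rank less than $k$.

\subsection{Proof of part (i) of Theorem \ref{thm-moments}}

Let $N_r(F)$ be the least number of sets of diameter at most $r$ needed to cover a bounded set $F\subset\R^d$. We need three short lemmas.

\begin{lem}\label{lem-sum}
If $\lambda^j\leq r$, then for every $x\in\Sigma$,
$$
\sup_{n\geq0}Z_{x|n}(r)\mu([x|n])\leq G_\mu(x,r)\leq\sum_{n=0}^jZ_{x|n}(r)\mu([x|n]).
$$
\end{lem}

\begin{proof}
By \eqref{e-sv}, $Z_{x|n}(r)$ is non-decreasing in $n$. So $Z_{x\wedge y}(r)\geq Z_{x|n}(r)$ for $y\in[x|n]$, which gives the first inequality. For $n<j$, the points $y$ with $|x\wedge y|=n$ contribute at most $Z_{x|n}(r)\mu([x|n])$ to $G_\mu(x,r)$. The remaining points contribute at most $\mu([x|j])$, and $Z_{x|j}(r)=1$ because $\|T_{x|j}\|\leq r$.
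\end{proof}

\begin{lem}\label{lem-cover}
For every $\ba$ there is $C_\ba<\infty$ such that $N_r(\pi^\ba([I]))\leq C_\ba/Z_I(r)$ for all words $I$ and all $r>0$.
\end{lem}

\begin{proof}
Choose $R>0$ with $\pi^\ba(\Sigma)\subset B(0,R)$. The set $\pi^\ba([I])$ is a translate of $T_I\pi^\ba(\Sigma)$, so it lies in a rectangular box with sides $2R\alpha_k(T_I)$, $1\leq k\leq d$. Cut the $k$-th side into at most $(2R\sqrt d+1)\max\{1,\alpha_k(T_I)/r\}$ pieces of length at most $r/\sqrt d$, and take $C_\ba=(2R\sqrt d+1)^d$.
\end{proof}

\begin{lem}\label{lem-recip}
For every Borel set $X\subset\Sigma$ and $r>0$,
$$
\int_X\frac{d\mu(x)}{M^\ba_\mu(x,r)}\leq N_r(\pi^\ba(X)).
$$
\end{lem}

\begin{proof}
If $U$ is the preimage under $\pi^\ba$ of a closed set of diameter at most $r$, then $M^\ba_\mu(x,r)\geq\mu(U)$ for $x\in U$. So the integral over $U$ is at most $1$. The set $X$ is covered by $N_r(\pi^\ba(X))$ such sets $U$.
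\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moments}(i)]
Put $r=\lambda^j$. Applying Lemmas \ref{lem-sum}, \ref{lem-recip} and \ref{lem-cover} in turn,
\begin{align*}
\int\frac{G_\mu(x,r)}{M^\ba_\mu(x,r)}\,d\mu(x)
&\leq\sum_{n=0}^j\sum_{|I|=n}Z_I(r)\mu([I])\int_{[I]}\frac{d\mu(x)}{M^\ba_\mu(x,r)}\\
&\leq\sum_{n=0}^j\sum_{|I|=n}C_\ba\,\mu([I])=C_\ba(j+1).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of part (ii) of Theorem \ref{thm-moments}}

Part (ii) follows by integrating the next inequality with respect to $d\mu(y)$ and using Fubini's theorem.

\begin{lem}\label{lem-trans}
If \eqref{e-norm} holds, then for all $x,y\in\Sigma$ and $r>0$,
$$
\gamma\{\ba:|\pi^\ba x-\pi^\ba y|\leq r\}\leq c^{-d}Z_{x\wedge y}(r).
$$
\end{lem}

\begin{proof}
As $c<1$, we may assume $x\neq y$. Write $x=Iix'$ and $y=Ijy'$, where $I=x\wedge y$ and $i\neq j$ are letters. Let $A\colon\R^{md}\to\R^d$ be the linear map $A\ba=\pi^\ba x-\pi^\ba y$. We first bound its singular values from below.

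Put $t_k=\|T_k\|$. For $v\in\R^d$, let $Jv\in\R^{md}$ have components $a_i=(1-t_i)v$, $a_j=-(1-t_j)v$, and $a_k=0$ otherwise. For these translations every map $z\mapsto T_kz+a_k$ sends $B(0,|v|)$ into itself, so $\pi^{Jv}(\Sigma)\subset B(0,|v|)$. Now $AJ=T_IP$, where
$$
Pv=(2-t_i-t_j)v+T_i\pi^{Jv}x'-T_j\pi^{Jv}y'.
$$
Therefore $|Pv|\geq2(1-t_i-t_j)|v|\geq2c|v|$. Since $\|J\|\leq2$, we get $\|JP^{-1}\|\leq1/c$. Applying \eqref{e-sv} to $T_I=A(JP^{-1})$ gives
$$
\alpha_k(A)\geq c\,\alpha_k(T_I),\qquad 1\leq k\leq d.
$$

By the singular value decomposition, $|A\ba|^2=\sum_{k=1}^d\alpha_k(A)^2\langle\ba,e_k\rangle^2$ for some orthonormal $e_1,\ldots,e_d\in\R^{md}$. Under $\gamma$ the variables $\langle\ba,e_k\rangle$ are independent, with densities bounded by $1/2$. Hence
\[
\gamma\{\ba:|A\ba|\leq r\}\leq\prod_{k=1}^d\min\Big\{1,\frac r{\alpha_k(A)}\Big\}\leq c^{-d}Z_I(r).\qedhere
\]
\end{proof}

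\section{Local dimensions of projected measures}\label{S3}

To pass from Theorem \ref{thm-moments} to Theorem \ref{thm-measures}, we must recognise $S(\mu,x)$ in terms of $G_\mu$. This step does not involve $\ba$.

\begin{pro}\label{pro-liminf}
For every $\mu\in\cP(\Sigma)$ and every $x\in\Sigma$,
$$
\liminf_{r\to0}\frac{\log G_\mu(x,r)}{\log r}=\min\{S(\mu,x),d\}.
$$
\end{pro}

The reason is that $Z_I$ and $\phi^s(T_I)$ are dual to each other.

\begin{lem}\label{lem-dual}
Let $0<s\leq d$. Then $r^{-s}Z_I(r)\leq1/\phi^s(T_I)$ for all $r>0$, with equality at $r=\alpha_{\lceil s\rceil}(T_I)$.
\end{lem}

\begin{proof}
Let $k=\lceil s\rceil$. In the product defining $Z_I(r)$, bound the $l$-th factor by $r/\alpha_l(T_I)$ if $l<k$, by $(r/\alpha_k(T_I))^{s-k+1}$ if $l=k$, and by $1$ if $l>k$. Each bound is attained at $r=\alpha_k(T_I)$.
\end{proof}

Since all singular values of $T_I$ are at most $\lambda^{|I|}$, we also have
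\begin{equation}\label{e-decay}
\phi^{s+\delta}(T_I)\leq\lambda^{\delta|I|}\phi^s(T_I)\qquad(s,\delta\geq0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pro-liminf}]
Call the lower limit $L$. For $r\leq1$ we have $r^d\leq G_\mu(x,r)\leq1$, so $0\leq L\leq d$. Let $0<s\leq d$ and $q_n=\mu([x|n])/\phi^s(T_{x|n})$. Lemmas \ref{lem-sum} and \ref{lem-dual} give
\begin{equation}\label{e-sandwich}
\sup_{n\geq0}q_n\leq\sup_{r>0}\frac{G_\mu(x,r)}{r^s}\leq\sum_{n=0}^\infty q_n.
\end{equation}
If $s<S(\mu,x)$, then by \eqref{e-decay} there is $\delta>0$ with $q_n\leq\lambda^{\delta n}$ for all large $n$. So $r^{-s}G_\mu(x,r)$ is bounded, and $L\geq s$. If $s>S(\mu,x)$, then by \eqref{e-decay} there is $\delta>0$ with $q_n\geq\lambda^{-\delta n}$ for infinitely many $n$. So $r^{-s}G_\mu(x,r)$ is unbounded, necessarily as $r\to0$, and $L\leq s$. Thus $L=\min\{S(\mu,x),d\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-measures}]
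For non-negative measurable functions $h_j$ on a measure space,
\begin{equation}\label{e-BC}
\int h_j=O(j)\quad\Longrightarrow\quad h_j=O(j^3)\ \text{ almost everywhere},
\end{equation}
because $\sum_jj^{-3}h_j$ is then integrable. Both $M^\ba_\mu(x,r)$ and $G_\mu(x,r)$ are monotone in $r$, so the lower and upper limits in question may be taken along $r=\lambda^j$. Put
$$
u_j=\frac{\log M^\ba_\mu(x,\lambda^j)}{\log\lambda^j},\qquad
w_j=\frac{\log G_\mu(x,\lambda^j)}{\log\lambda^j}.
$$
The lower and upper limits of $u_j$ are the two local dimensions of $\pi^\ba_*\mu$ at $\pi^\ba x$. Those of $w_j$ are $\min\{S(\mu,x),d\}$, by Proposition \ref{pro-liminf}, and $D(\mu,x)$.

For every $\ba$, Theorem \ref{thm-moments}(i) and \eqref{e-BC} show that
$$
G_\mu(x,\lambda^j)/M^\ba_\mu(x,\lambda^j)=O(j^3)\quad\text{for $\mu$-a.e.~$x$}.
$$
Hence $u_j\leq w_j+o(1)$, which proves the pointwise inequalities in (i).

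If \eqref{e-norm} holds, Theorem \ref{thm-moments}(ii) and \eqref{e-BC}, applied to $\gamma\times\mu$, show that
$$
M^\ba_\mu(x,\lambda^j)/G_\mu(x,\lambda^j)=O(j^3)\quad\text{for $\gamma$-a.e.~$\ba$ and $\mu$-a.e.~$x$}.
$$
Hence also $u_j\geq w_j-o(1)$, which proves the pointwise equalities in (ii). The other assertions follow on taking essential infima and suprema.
\end{proof}

Recall that a measure is {\it exact dimensional} if its two local dimensions equal one and the same constant almost everywhere. Since $\min\{S(\mu,x),d\}\leq D(\mu,x)\leq d$ by Proposition \ref{pro-liminf} and its proof, Theorem \ref{thm-measures}(ii) gives the following at once.

\begin{cor}[{\cite[Theorem 1.2]{FLM}}]
Under \eqref{e-norm}, $\pi^\ba_*\mu$ is exact dimensional for $\Leb^{md}$-a.e.~$\ba$ if and only if either $S(\mu,x)\geq d$ for $\mu$-a.e.~$x$, or there is $s\in[0,d)$ with $S(\mu,x)=D(\mu,x)=s$ for $\mu$-a.e.~$x$.
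\end{cor}

\section{Dimensions of projected sets}\label{S4}

We now prove Theorem \ref{thm-sets}, one dimension at a time. Statements about almost every $\ba$ assume \eqref{e-norm}. The Hausdorff and packing dimensions follow from Theorem \ref{thm-measures} by the usual passage from measures to sets, as in \cite{Fal88,FLM}. For this we quote three general facts about analytic sets.

\begin{itemize}
\item[(F1)] (Frostman's lemma; \cite{How95}, \cite[Theorem 8.17]{Mat95}.) If $F$ is an analytic subset of a compact metric space and $\mathcal H^1(F)>0$, then there are a Borel probability measure $\mu$ with support in $F$ and a constant $C$ such that $\mu(U)\leq C\operatorname{diam}U$ for all Borel sets $U$.
\item[(F2)] (\cite{Cut95}; see also \cite{Fal97}.) If $F\subset\R^d$ is non-empty and analytic, then $\dim_{\rm P}F=\sup\ldim{P}\nu=\sup\udim{P}\nu$, where $\nu$ runs over the Borel probability measures with compact support in $F$.
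\item[(F3)] (Jankov--von Neumann; \cite[Theorem 18.1]{Kec95}.) If $\pi$ is a continuous map between Polish spaces and $E$ is analytic, then $\pi\colon E\to\pi(E)$ has a universally measurable right inverse.
\end{itemize}

\subsection{Box-counting dimensions}

Let $K=\overline E$. The sets $\pi^\ba(E)$ and $\pi^\ba(K)$ have the same box-counting dimensions. By monotonicity it is enough to consider the scales $r=\lambda^j$.

Fix $\ba$. Take a maximal subset $X$ of $K$ whose points have images under $\pi^\ba$ at mutual distances greater than $r$, and let $\mu$ be the uniform measure on the finite set $X$. Then $M^\ba_\mu(x,r)=1/\#X$ for $x\in X$, so Theorem \ref{thm-moments}(i) reads $\#X\int G_\mu(x,r)\,d\mu(x)\leq C_\ba(j+1)$. Hence
$$
N_{2r}(\pi^\ba(K))\leq\#X\leq C_\ba(j+1)\,C_r(K),
$$
which gives both upper bounds.

The lower bounds follow the capacity method of \cite{Fal21}. For $\mu\in\cP(K)$, Lemma \ref{lem-recip} and the Cauchy--Schwarz inequality give
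\begin{equation}\label{e-CS}
N_r(\pi^\ba(K))\int M^\ba_\mu(x,r)\,d\mu(x)\geq1.
\end{equation}
For $r=\lambda^j$, choose $\mu_j\in\cP(K)$ with $\int G_{\mu_j}(x,r)\,d\mu_j(x)\leq2/C_r(K)$, and put $h_j(\ba)=C_r(K)\int M^\ba_{\mu_j}(x,r)\,d\mu_j(x)$. Then $\int h_j\,d\gamma\leq2c^{-d}$ by Theorem \ref{thm-moments}(ii). By \eqref{e-CS} and \eqref{e-BC},
$$
C_r(K)/N_r(\pi^\ba(K))\leq h_j(\ba)=O(j^3)\quad\text{for a.e.~$\ba$},
$$
which gives both lower bounds.

\subsection{Hausdorff dimension and positive Lebesgue measure}

Suppose that $\dim_\M E<s\leq d$. By Lemmas \ref{lem-cover} and \ref{lem-dual}, the number $r=\alpha_{\lceil s\rceil}(T_I)\leq\lambda^{|I|}$ satisfies $N_r(\pi^\ba([I]))\,r^s\leq C_\ba\phi^s(T_I)$. Summing over covers of $E$ gives $\mathcal H^s(\pi^\ba(E))\leq C_\ba\M^s(E)<\infty$. This proves the upper bound.

Now suppose that $0<s<\dim_\M E$. Let the distance between distinct $x,y\in\Sigma$ be $\phi^s(T_{x\wedge y})$. This is an ultrametric inducing the product topology. The cylinder $[I]$ has diameter $\phi^s(T_I)$, and any set with at least two points lies in a cylinder of the same diameter. Thus $\mathcal H^1(E)=\M^s(E)=\infty$ in this metric, and (F1) provides $\mu\in\cP(E)$ and $C$ with
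\begin{equation}\label{e-Frostman}
\mu([I])\leq C\phi^s(T_I)\quad\text{for all words }I.
\end{equation}
By \eqref{e-decay}, $S(\mu,x)\geq s$ for all $x$. So Theorem \ref{thm-measures}(ii) gives
$$
\dim_{\rm H}\pi^\ba(E)\geq\ldim{H}\pi^\ba_*\mu\geq\min\{s,d\}\quad\text{for a.e.~$\ba$}.
$$
Letting $s$ increase to $\dim_\M E$ along a sequence proves the lower bound.

If $\dim_\M E>d$, take $s>d$ in \eqref{e-Frostman}, and let $K\subset E$ be the support of $\mu$. By \eqref{e-decay}, and \eqref{e-sandwich} with exponent $d$, the function $r^{-d}G_\mu(x,r)$ is bounded in $(x,r)$. Theorem \ref{thm-moments}(ii) and Fatou's lemma then give
$$
\liminf_{j\to\infty}\lambda^{-jd}\int M^\ba_\mu(x,\lambda^j)\,d\mu(x)<\infty\quad\text{for a.e.~$\ba$}.
$$
For these $\ba$ we have $\limsup_{r\to0}r^dN_r(\pi^\ba(K))>0$ by \eqref{e-CS}. Counting grid cubes of diameter $r$ shows that $r^dN_r(\pi^\ba(K))$ is at most $d^{d/2}$ times the volume of the closed $r$-neighbourhood of $\pi^\ba(K)$. As $\pi^\ba(K)$ is compact, this volume tends to $\Leb^d(\pi^\ba(K))$. Hence $\Leb^d(\pi^\ba(E))>0$.

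\subsection{Packing dimension}

Fix $\ba$, and let $\nu$ be a Borel probability measure with compact support in $\pi^\ba(E)$. Its image $\eta$ under the right inverse from (F3) satisfies $\eta(E)=1$ and $\pi^\ba_*\eta=\nu$. Choose a compact $K\subset E$ with $\eta(K)>0$, and put $\mu=\eta|_K/\eta(K)\in\cP(E)$. Since $\pi^\ba_*\mu\leq\nu/\eta(K)$, Theorem \ref{thm-measures}(i) gives
$$
\ldim{P}\nu\leq\ldim{P}\pi^\ba_*\mu\leq\underline D(\mu).
$$
By (F2), $\dim_{\rm P}\pi^\ba(E)\leq\sup_{\cP(E)}\underline D$.

Conversely, choose $\mu_n\in\cP(E)$ with $\overline D(\mu_n)\to\sup_{\cP(E)}\overline D$. By (F2) and Theorem \ref{thm-measures}(ii), for a.e.~$\ba$,
$$
\dim_{\rm P}\pi^\ba(E)\geq\sup_n\udim{P}\pi^\ba_*\mu_n=\sup_{\cP(E)}\overline D\geq\sup_{\cP(E)}\underline D.
$$
This completes the proof of Theorem \ref{thm-sets}.\qed

\section{Final remarks}\label{S5}

The proof of Theorem \ref{thm-measures} gives more than the two local dimensions. Under \eqref{e-norm}, for $\Leb^{md}$-a.e.~$\ba$ and $\mu$-a.e.~$x$,
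$$
\log\pi^\ba_*\mu\big(B(\pi^\ba x,r)\big)=\log G_\mu(x,r)+O\big(\log\log(1/r)\big)\quad\text{as }r\to0.
$$
Here one passes from $r=\lambda^j$ to general $r$ using $Z_I(\lambda r)\geq\lambda^dZ_I(r)$.

The factor $j+1$ in Theorem \ref{thm-moments}(i) is of the right order. Take $d=1$, $m=2$, $T_1=T_2=1/2$ and $\ba=(0,1/2)$, and let $\mu$ be the uniform Bernoulli measure. Then $\pi^\ba_*\mu$ is Lebesgue measure on $[0,1]$, so $M^\ba_\mu(x,2^{-j})\leq2^{1-j}$, whereas $G_\mu(x,2^{-j})=(1+j/2)2^{-j}$.

The paper \cite{FLM} also contains a finer criterion for exact dimensionality, an analogue of it for orthogonal projections, and bounds on the dimensions of exceptional sets of translations. We have not reproved these here.

\end{document}
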